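\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}^N}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ka}{\overline{\kappa}}
\newcommand{\kb}{\underline{\kappa}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\qed}{\hfill$\square$\par\medskip}
\newcommand{\step}[2]{\par\smallskip\noindent$\bullet~$\textsc{Step #1. }\textit{#2 }}

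\begin{document}

\title{\textbf{Null Controllability of the Heat Equation\\ on Hyperbolic Space from a Discrete Set of Points.\\ Observability inequalities and optimal cost.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the heat equation on the hyperbolic space $\HH$, $N\ge2$, controlled by Dirac masses placed at the points of a fixed, uniformly discrete set $P$. For $2<p\le\infty$ we prove that every datum in $\LL^p$ can be driven to zero, in any positive time and by controls with values in $\ell^p(P)$, if and only if $P$ is relatively dense. The points may be arbitrarily far apart, and no arithmetic or genericity condition is needed. For $p<2$ no uniformly discrete set has this property. To our knowledge, this is the first heat equation in dimension larger than one that is shown to be null controllable from a uniformly discrete set.

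On the dual side we characterize all observable subsets of $\HH$ in $\LL^q$, $1\le q<2$. We also show that the logarithm of the cost of pointwise observation in a short time $T$ has the exact order $T^{-1}\log^2(1/T)$. The main ingredient is a stability inequality for spherical means with centers in $P$, which we derive from an explicit decomposition of test functions into horospherical waves.
\end{abstract}

\noindent{\sc Keywords. }Heat equation; Pointwise control; Null controllability; Observability; Hyperbolic space; Spherical means; Horospherical transform.

\noindent{\sc Mathematics Subject Classification. }93B05, 93B07, 35K05, 58J35, 44A12.

\small\tableofcontents\normalsize

\section{Introduction}
We address the question of whether heat can be controlled exactly, in more than one space dimension, by sources that sit at fixed and well separated points. Our model is the Pointwise Controlled Heat equation
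\begin{equation}\label{PCH}\tag{PCH}
w_t=\Delta w+\sum_{a\in P}c_a(t)\,\delta_a,\qquad w(0)=w_0,
\end{equation}
posed on $(0,T)\times\HH$. Here $\HH$ is the hyperbolic space of curvature $-1$ and dimension $N\ge2$, and $P$ is uniformly discrete. Given $w_0$, one looks for intensities $c_a$ such that $w(T)=0$. The dual problem is the observability inequality
\begin{equation}\label{OBS}\tag{OBS}
\|u(T)\|_{\LL^q(\HH)}\le C\int_0^T\Big(\sum_{a\in P}|u(t,a)|^q\Big)^{1/q}\dd t
\end{equation}
for solutions of $u_t=\Delta u$, with no restriction on their sign.

The search for small control sets has a long history. On compact manifolds and smooth bounded domains any nonempty open set will do, by the work of Lebeau and Robbiano \cite{LR} and of Fursikov and Imanuvilov \cite{FI}; for sets of positive measure see \cite{AEWZ}. Burq and Moyano \cite{BM} reached sets of Hausdorff dimension slightly below $N$. In Euclidean domains, Green, Le Balc'h, Martin and Orsoni \cite{GLMO} reached every dimension larger than $N-1$, and Huang, Wang and Wang \cite{HWW} refined this by logarithmic gauges, also on $\RR^N$.

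On noncompact spaces the control set must in addition be spread everywhere. For distributed controls on $\RR^N$ the exact condition is thickness \cite{EV,WWZZ}: the set has to fill a fixed proportion of every ball of some fixed radius. The condition is the same in all the spaces $\LL^p$, $1<p<\infty$, see \cite{GST}. On $\HH$, thickness is again necessary and sufficient for distributed $\LL^2$ controls. This follows from the work of Deleporte, Lagac\'e and Rouveyrol \cite{Rou,DR,DLR}, which covers much more general manifolds.

For isolated points the picture has been mostly negative. On an interval one point can be enough, depending on its Diophantine properties, as shown by Dolecki \cite{Dol}. In a cube of dimension $N\ge2$ no finite set is observable \cite{GLMO}. The authors of \cite{GLMO} therefore ask how small an observable set can be in higher dimension. They construct countable examples in the cube, which are Cartesian products of convergent sequences. On $\RR^N$ the lattice $\mathbb Z^N$ is not observable, see Remark \ref{rem.obs}. What survives for lattices is an approximate recovery formula \cite{WWZ} and an inequality for nonnegative solutions \cite{WZZ}. We know of no earlier example in dimension $N\ge2$ of null controllability from a fixed uniformly discrete set.

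We show that on $\HH$ such sets exist, and we determine all of them for every exponent $p\neq2$.

\smallskip
\noindent\textbf{Outline of the results and plan of the paper. }
Our first main result is that \eqref{OBS} holds for $1\le q<2$, in every time, as soon as $P$ is relatively dense. The values $u(t,a)$ depend only on the spherical means of the datum around $a$. Hence we begin, in Part I, by recovering a function from its spherical means with centers in $P$. In a simplified form the estimate is
\begin{equation}\label{simple}
\|f\|_q\le e^{-R}\|\Delta f\|_q+e^{CR}\times\big(\text{size of the spherical means on $P$ with radii at most $CR$}\big).
\end{equation}
The exponential factor $e^{-R}$ is essential: a function of frequency $k$ is already determined by radii of order $\log k$.

The geometric reason for \eqref{simple} is that large spheres resemble horospheres, and that centers in $P$ are available close to every point at infinity. The resemblance is lost far from the place where $f$ is being reconstructed. We arrange that the resulting errors lie essentially on one side, away from a fixed point at infinity, and then they are exponentially small in $\LL^q$ when $q<2$. Averaging over the affine group in this way is an idea from Herz's treatment of the Kunze--Stein phenomenon \cite{Herz}. That a count of degrees of freedom can be defeated on a nonamenable space is familiar from the example of Ornstein and Weiss \cite{OW}.

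In Part II we combine \eqref{simple} with analyticity in time and obtain \eqref{OBS}. Our second main result, null controllability, follows by duality. Part III contains the third one, which shows that neither the range of exponents nor the order of the cost can be improved. Two technical lemmas are proved in the Appendices.

\subsection{The main results in the different ranges of exponents}
We first fix the terminology. We denote by $d$, $\mu$ and $B_r(z)$ the distance, the volume and the open balls of $\HH$, and by $\|\cdot\|_q$ the norm of $\LL^q=\LL^q(\HH,\mu)$. Functions are complex valued, $p$ and $q$ are always conjugate exponents, and $a\wedge b=\min\{a,b\}$. We set
\[
\rho=\frac{N-1}{2}\qquad\mbox{and}\qquad \omega(\tau)=\frac1\tau\log^2\frac e\tau\quad\mbox{for }0<\tau\le1 .
\]
The function $\omega$ is decreasing, $\omega\ge1$, and
\begin{equation}\label{omega}
\omega(\tau/s)\le s^3\omega(\tau)\qquad\mbox{for all }s\ge1 .
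\end{equation}

\noindent\textbf{Sets of points. }A nonempty set $P\subset\HH$ is \textit{separated} if there is $r_0\in(0,1]$ such that $d(a,b)\ge r_0$ for all distinct $a,b\in P$. It is \textit{relatively dense} if there is $R_0$ such that $d(z,P)\le R_0$ for all $z\in\HH$. A \textit{net} is a set with both properties.

\smallskip
\noindent\textbf{Solutions and controls. }Let $h_t(r)$ be the heat kernel of $\HH$, as a function of the distance. Throughout, $u(t)=e^{t\Delta}u_0$. A \textit{control} is a family $c=(c_a)_{a\in P}$ of measurable functions on $(0,T)$ with
\[
\|c\|_{\infty,p}:=\esssup_{0<t<T}\|c(t)\|_{\ell^p(P)}<\infty .
\]
The solution of \eqref{PCH} is given by Duhamel's formula,
\begin{equation}\label{duhamel}
w(t,z)=e^{t\Delta}w_0(z)+\int_0^t\sum_{a\in P}c_a(s)\,h_{t-s}(d(z,a))\dd s ,
\end{equation}
which converges in $\LL^1_{\rm loc}$ for each $t$ when $P$ is separated.

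\begin{defn}[Observability and null controllability]
Let $P$ be separated and $1\le q\le\infty$. The \textsl{cost} $\CC_q(P,T)$ is the least constant $C$ such that
\[
\|u(T)\|_q\le C\int_0^T\|u(t)\|_{\ell^q(P)}\dd t\qquad\mbox{for all }u_0\in\LL^q,
\]
and $\CC_q(P,T)=\infty$ if there is no such constant. Equation \eqref{PCH} is \textsl{null controllable in $\LL^p$ at time $T$} if for each $w_0\in\LL^p$ there is a control with $\|c\|_{\infty,p}<\infty$ and $w(T)=0$.
\end{defn}

\begin{thm}[Observability from Nets]\label{thm.obs}
Let $N\ge2$, $1\le q<2$, and let $P\subset\HH$ be a net. There exists $\ka_1>0$ such that
\begin{equation}\label{cost.upper}
\CC_q(P,T)\le \exp\big(\ka_1\,\omega(T\wedge1)\big)\qquad\mbox{for all }T>0 .
\end{equation}
The constant $\ka_1$ depends only on $N,q,r_0$ and $R_0$.
\end{thm}

The theorem also decides the observability of arbitrary subsets. For $E\subset\HH$ and continuous $f$, let $\|f\|_{q,E}$ be the $\LL^q$ norm of the function $z\mapsto\sup_{E\cap B_1(z)}|f|$, where $\sup_\emptyset=0$. This is the analogue of the observation norm used on $\RR^N$ in \cite{HWW}.

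\begin{cor}[Characterization of Observable Sets]\label{cor.char}
Let $1\le q<2$, $T>0$ and $E\subset\HH$. There is a constant $C$ such that
\[
\|u(T)\|_q\le C\int_0^T\|u(t)\|_{q,E}\dd t\qquad\mbox{for all }u_0\in\LL^q
\]
if and only if $E$ is relatively dense.
\end{cor}

\begin{rem}\label{rem.obs}\rm
\begin{enumerate}[leftmargin=*,label=(\roman*)]\itemsep2pt
\item No local size is required of $E$, whether measure, dimension or capacity. For instance, $E$ can be any orbit of any cocompact discrete group of isometries, however large the fundamental domain.
\item The Euclidean analogue of Theorem \ref{thm.obs} is false for every $q$ and $T$. Indeed, with $\theta=(1+4\ep t)^{-1}$, the function
\[
u(t,x)=\theta^{N/2}e^{-\theta(\pi^2t+\ep|x|^2)}\sin(\theta\pi x_1)
\]
solves the heat equation on $\RR^N$, and $|\sin(\theta\pi x_1)|\le4\pi\ep t|x_1|$ on $\mathbb Z^N$. Hence its observation on $\mathbb Z^N$ is $O(\sqrt\ep)\|u(T)\|_q$ as $\ep\to0$.
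\end{enumerate}
\end{rem}

We now turn to the controlled equation.

\begin{thm}[Null Controllability]\label{thm.control}
Let $N\ge2$ and let $P\subset\HH$ be separated.
\begin{itemize}[leftmargin=8mm]\itemsep1pt
\item[\rm(a)] If $2<p\le\infty$ and $P$ is relatively dense, then \eqref{PCH} is null controllable in $\LL^p$ at every time $T>0$. The control can be chosen to vanish on $(T/2,T)$ and to satisfy
\[
\|c\|_{\infty,p}\le\exp\big(8\ka_1\,\omega(T\wedge1)\big)\|w_0\|_p .
\]
\item[\rm(b)] If $2<p\le\infty$ and $P$ is not relatively dense, or if $1\le p<2$, then \eqref{PCH} is not null controllable in $\LL^p$ at any time.
\end{itemize}
\end{thm}

\begin{rem}\rm
Since $e^{t\Delta}$ maps $\LL^2$ into $\LL^p$ for $p>2$, every $w_0\in\LL^2$ can be driven to zero from any net, in any time, by controls with values in $\ell^{p}(P)$. Here $p>2$ may be as close to $2$ as we wish. If $w_0$ is real, the real part of a null control is again a null control.
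\end{rem}

The last result concerns the sharpness of Theorem \ref{thm.obs}.

\begin{thm}[Optimality]\label{thm.opt}
Let $N\ge2$ and let $P\subset\HH$ be separated.
\begin{itemize}[leftmargin=8mm]\itemsep1pt
\item[\rm(a)] There are $\kb,T_0>0$, depending only on $N$ and $r_0$, such that $\CC_q(P,T)\ge\exp(\kb\,\omega(T))$ for all $1\le q\le\infty$ and $0<T\le T_0$.
\item[\rm(b)] For each $2<q\le\infty$ there is a nonzero bounded eigenfunction of $\Delta$ in $\LL^q$ that vanishes on $P$. Consequently $\CC_q(P,T)=\infty$ for all $T$.
\item[\rm(c)] Suppose that $P$ is invariant under a torsion-free cocompact discrete group of isometries. Then $\CC_2(P,T)=\infty$ for all $T$ if $N\ge3$, and for all sufficiently small $T$ if $N=2$.
\end{itemize}
\end{thm}

\begin{rem}\rm
For a net and $1\le q<2$, the quantity $\log\CC_q(P,T)$ is thus comparable to $T^{-1}\log^2(1/T)$ as $T\to0$. For thick sets, and for the sets of dimension larger than $N-1$ in \cite{GLMO}, the logarithm of the cost is $O(1/T)$. By Lemma \ref{lem.dual}, the order of the exponent in Theorem \ref{thm.control}\,(a) is optimal as well.
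\end{rem}

\subsection{Possible extensions}
\textit{The exponent $q=2$. }By Theorem \ref{thm.opt}\,(c), Theorem \ref{thm.obs} is false for $q=2$ in every dimension. We do not know whether some nonperiodic net is observable in $\LL^2$. Our argument also leaves open periodic nets in large time when $N=2$ and $q=2$.

\noindent\textit{Other spaces. }It is natural to ask about the other symmetric spaces of noncompact type and about variable negative curvature. Lemma \ref{lem.rep} uses a Gaussian integral that is particular to $\HH$, and we make no claim beyond this case.

\subsection{Geometry of the half-space and heat kernel estimates}
We collect the standard facts that will be used. The letter $C$ denotes constants that depend only on $N,q,r_0,R_0$ and may change from line to line.

We write the points of $\HH$ as $z=(x,y)\in\RR^{N-1}\times(0,\infty)$, so that $\mathrm d\mu=y^{-N}\dd x\dd y$, and we put $o=(0,1)$. The product
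\[
(x,y)(x',y')=(x+yx',yy')
\]
makes $\HH$ a group with identity $o$, whose left translations are isometries. Right translations do not preserve $\mu$: a change of variables gives
\begin{equation}\label{modular}
\Big(\int_{\HH}|f(gz)|^q\dd\mu(g)\Big)^{1/q}=y^{2\rho/q}\|f\|_q,\qquad z=(x,y).
\end{equation}
For $\xi\in\RR^{N-1}$ and $a=(x_a,y_a)\in\HH$ we define
\begin{equation}\label{def.D}
D_\xi(z)=y+\frac{|x-\xi|^2}{y},\qquad D_a(z)=y+\frac{|x-x_a|^2+y_a^2}{y}=2y_a\cosh d(z,a).
\end{equation}
The level sets of $D_\xi$ are the horospheres based at $\xi$, and those of $D_a$ are the spheres centered at $a$.

Let $\MM_rf(z)$ be the mean of $f$ over $\partial B_r(z)$, and let $\MM^*_Rf(z)=\sup_{0<r\le R}|\MM_rf(z)|$. Each $\MM_r$ is a contraction of $\LL^q$. For $f\in C^2$ the divergence theorem gives
$\partial_r\MM_rf=\int_0^r(\sinh s/\sinh r)^{2\rho}\MM_s\Delta f\dd s$, whence
\begin{equation}\label{darboux}
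|\MM_rf(z)-f(z)|\le\int_0^r(r-s)\,|\MM_s\Delta f(z)|\dd s .
\end{equation}

The heat semigroup is a contraction of every $\LL^q$, and bounded solutions are determined by their initial data. Moreover $h_t(0)\le Ct^{-N/2}$ for all $t>0$, and $h_t(0)\sim(4\pi t)^{-N/2}$ as $t\to0$; see \cite[Chapter 5]{Dav}. The kernel extends holomorphically to $\mathrm{Re}\,t>0$. We use the Gaussian bound for complex times \cite[Section 3.4]{Dav}, \cite{CS} in the form
\begin{equation}\label{gauss}
|h_t(r)|\le C\tau^{-N/2}e^{-r^2/(8\tau)}\qquad\mbox{for }\tau>0,\ t\in\mathbb C,\ |t-\tau|\le\tau/2 .
\end{equation}
We have $\mu(B_R)\le Ce^{2\rho R}$. Hence a ball of radius $R$ contains at most $Ce^{2\rho R}$ points of a separated set $P$, and
\begin{equation}\label{sum}
\sum_{a\in P}e^{-d(z,a)^2/32}\le C\qquad\mbox{for all }z\in\HH .
\end{equation}
If $\tau\le1$, then \eqref{gauss} also gives $\int|h_t(d(z,\cdot))|\dd\mu\le C$. By Schur's test we obtain, for $0<\tau\le1$, $|t-\tau|\le\tau/2$ and $1\le q\le\infty$,
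\begin{equation}\label{smoothing}
\|u(t)\|_q\le C\|u_0\|_q,\qquad \|u(t)\|_\infty+\|u(t)\|_{\ell^q(P)}\le C\tau^{-N/2}\|u_0\|_q .
\end{equation}
In the disc $|t-\tau|<\tau/2$ the map $t\mapsto u(t)$ is holomorphic with values in each of these spaces, and $\partial_t^ju=\Delta^ju$.

\section{Part I. Recovering a function from its spherical means}
This Part is devoted to the precise form of \eqref{simple}. The heat equation plays no role in it.

\begin{thm}[Stability for Spherical Means]\label{thm.means}
Let $1\le q<2$ and let $P$ be a net. There exists $\ka_2\ge1$, depending only on $N,q,R_0$, such that
\begin{equation}\label{means}
\|f\|_q\le e^{-R}\|\Delta f\|_q+e^{\ka_2R}\,\big\|\MM^*_{\ka_2R}f\big\|_{\ell^q(P)}
\end{equation}
for all $R\ge1$ and all $f\in C^2(\HH)$ with $f,\Delta f\in\LL^q$.
\end{thm}

\noindent\textbf{Remark. }Uniqueness for spherical means of $\LL^q$ functions, with centers on a closed hypersurface, was studied by Agranovsky, Berenstein and Kuchment \cite{ABK}, who also found a critical exponent. Here the centers are isolated, and we need a quantitative statement with bounded radii.

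\subsection{Decomposition into horospherical waves}
A test function is a superposition of functions that are constant on horospheres, by the classical inversion formula for the horospherical transform \cite{Hel}. The superposition is not unique. We need one in which large horospheres carry very little weight, and we construct it directly. Set
\[
m=3N+2\qquad\mbox{and}\qquad\|\phi\|_*=\|\phi\|_{C^{2N+1}},
\]
where the derivatives are taken in the coordinates $(x,y)$.

\begin{lem}\label{lem.rep}
For every $\phi\in C_c^\infty(B_1(o))$ there is a continuous function $\psi(\xi,s)$ on $\RR^{N-1}\times\RR$, of class $C^1$ in $s$, such that
\begin{equation}\label{rep}
\phi(z)=\int_{\RR^{N-1}}\psi\big(\xi,D_\xi(z)\big)\dd\xi\qquad\mbox{for all }z\in\HH
\end{equation}
and
\begin{equation}\label{psi.bound}
|\psi(\xi,s)|+|\partial_s\psi(\xi,s)|\le C\|\phi\|_*\,(1+|\xi|+|s|)^{-m}.
\end{equation}
\end{lem}

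\noindent\textbf{Proof. }We expand $y^{-\rho}\phi$ in Euclidean plane waves, and we turn each of them into horospherical waves.

\step{1}{Extension to the lower half-space.}
Let $\Phi=y^{-\rho}\phi$, extended by zero to $\RR^N$. Its support lies in $\{1/e<y<e\}$. With $L=2m+1$ put
\[
\widetilde\Phi(x,y)=\sum_{j=0}^L(-1)^j\binom Lj\Phi(x,y+3j).
\]
Then $\widetilde\Phi=\Phi$ for $y>0$, and
\[
F(\eta,\zeta):=\int_{\RR^N}\widetilde\Phi\,e^{-i(\eta\cdot x+\zeta y)}\dd x\dd y=(1-e^{3i\zeta})^L\,\widehat\Phi(\eta,\zeta).
\]
Since $\Phi$ is supported in a fixed compact set, for every multi-index with $|\gamma|\le m$ we have
\begin{equation}\label{F.bound}
|\partial^\gamma F(\eta,\zeta)|\le C\|\phi\|_*\,(1\wedge|\zeta|)^{m+1}(1+|\eta|+|\zeta|)^{-2N-1}.
\end{equation}

\step{2}{Definition of $\psi$.}
On the double cone $\mathcal V=\{(\eta,\alpha)\in\RR^{N-1}\times\RR:|\eta|<2|\alpha|\}$ let
\[
\zeta=\zeta(\eta,\alpha)=\alpha-\frac{|\eta|^2}{4\alpha}.
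\]
For fixed $\eta$ this is a bijection from $\{|\alpha|>|\eta|/2\}$ onto $\RR\setminus\{0\}$, with derivative $1+|\eta|^2/(4\alpha^2)$. Moreover
\begin{equation}\label{zeta}
|\zeta|\le|\alpha|\le|\zeta|+|\eta|\quad\mbox{in }\mathcal V,\qquad\mbox{and}\qquad\zeta\to0\quad\mbox{at every point of }\partial\mathcal V .
\end{equation}
Define $b=0$ outside $\mathcal V$, and
\[
b(\eta,\alpha)=\frac{1}{(2\pi)^N}\Big(\frac{|\alpha|}{\pi}\Big)^{\rho}e^{-\frac{i\pi\rho}{2}\sgn\alpha}\Big(1+\frac{|\eta|^2}{4\alpha^2}\Big)F\big(\eta,\zeta(\eta,\alpha)\big)\qquad\mbox{in }\mathcal V .
\]
By homogeneity, the derivatives of order $j$ of $\zeta$ are $O(|\alpha|^{1-j})$ in $\mathcal V$, and those of the factor in front of $F$ are $O(|\alpha|^{\rho-j})$. Thus, for $|\gamma|\le m$, the function $\partial^\gamma b$ is a sum of derivatives of $F$ of order at most $m$, with coefficients bounded by $C|\alpha|^\rho(1\wedge|\alpha|)^{-m}$. From \eqref{F.bound} and \eqref{zeta} we get
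\begin{equation}\label{b.bound}
|\partial^\gamma b(\eta,\alpha)|\le C\|\phi\|_*\,|\alpha|^\rho\,(1\wedge|\zeta|)\,(1+|\alpha|)^{-2N-1}\qquad\mbox{in }\mathcal V,\quad|\gamma|\le m .
\end{equation}
All these derivatives tend to zero at $\partial\mathcal V$, so $b\in C^m(\RR^N)$. The section of $\mathcal V$ at height $\alpha$ has measure $C|\alpha|^{N-1}$. Therefore $b$ and $\alpha b$ belong to $W^{m,1}(\RR^N)$, with norms at most $C\|\phi\|_*$. It follows that
\[
\psi(\xi,s):=\int_{\RR^N}b(\eta,\alpha)\,e^{i(\eta\cdot\xi+\alpha s)}\dd\eta\dd\alpha
\]
satisfies \eqref{psi.bound}.

\step{3}{Proof of the identity.}
Fix $z=(x,y)\in\HH$. For $\delta>0$ and $\alpha\neq0$ put $\nu=\delta-i\alpha/y$. Then
\[
\int_{\RR^{N-1}}e^{-\delta|\xi-x|^2}e^{i(\eta\cdot\xi+\alpha D_\xi(z))}\dd\xi=\Big(\frac\pi\nu\Big)^{\rho}e^{-\frac{|\eta|^2}{4\nu}}\,e^{i(\eta\cdot x+\alpha y)} .
\]
The right-hand side has modulus at most $(\pi y/|\alpha|)^\rho$. As $\delta\to0$ it tends to
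\[
\Big(\frac{\pi y}{|\alpha|}\Big)^{\rho}e^{\frac{i\pi\rho}{2}\sgn\alpha}\,e^{i(\eta\cdot x+\zeta(\eta,\alpha)y)} .
\]
We multiply by $b$, integrate over $\mathcal V$ and let $\delta\to0$. Dominated convergence applies on the left by \eqref{psi.bound}, and on the right by \eqref{b.bound}. Changing variables from $\alpha$ to $\zeta$, we find
\[
\int_{\RR^{N-1}}\psi(\xi,D_\xi(z))\dd\xi=\frac{y^\rho}{(2\pi)^N}\int_{\RR^N}F(\eta,\zeta)\,e^{i(\eta\cdot x+\zeta y)}\dd\eta\dd\zeta=y^\rho\,\widetilde\Phi(x,y)=\phi(z).
\]
This is \eqref{rep}.\qed

\subsection{From horospheres to spheres}
We now move each base point $\xi$ to a point of $\HH$ of small height $\ep$, and we discard the largest spheres. The next lemma is the only place in the proof of Theorem \ref{thm.obs} where the condition $q<2$ is needed. Let
\[
\sigma=\rho\Big(\frac2q-1\Big)\in(0,\rho]\qquad\mbox{and}\qquad\vartheta=1\wedge\sigma .
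\]

\begin{lem}\label{lem.error}
Let $1\le q<2$, $0<\ep\le1$, and let $\phi,\psi$ be as in Lemma \ref{lem.rep}. Put $\psi_\ep(\xi,s)=\psi(\xi,s)$ for $s\le1/\ep$, and $\psi_\ep(\xi,s)=0$ otherwise. There is a function $\mathcal E\ge0$ on $\HH$ with
\begin{equation}\label{E.int}
\int_{\HH}\mathcal E(z)\,y^{2\rho/q}\dd\mu(z)\le C\|\phi\|_*\,\ep^{\vartheta}
\end{equation}
such that, for every measurable map $\xi\mapsto a(\xi)\in\HH$ with $d\big(a(\xi),(\xi,\ep)\big)\le R_0$,
\begin{equation}\label{E.point}
\Big|\phi(z)-\int_{\RR^{N-1}}\psi_\ep\big(\xi,D_{a(\xi)}(z)\big)\dd\xi\Big|\le\mathcal E(z)\qquad\mbox{for all }z\in\HH .
\end{equation}
\end{lem}

\noindent\textbf{Proof. }Fix $z=(x,y)$ and $\xi$, and write $a=a(\xi)$, $D=D_\xi(z)$, $\widetilde D=D_a(z)$. The assumption on $a$ gives
\begin{equation}\label{a.close}
e^{-R_0}\ep\le y_a\le e^{R_0}\ep,\qquad|x_a-\xi|\le e^{R_0}\ep .
\end{equation}
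In particular $|x-\xi|^2\le2|x-x_a|^2+Cy_a^2$. Using \eqref{def.D} and $|x-\xi|\le\sqrt{yD}$, we deduce
\begin{equation}\label{D.comp}
D\le C\widetilde D,\qquad|\widetilde D-D|\le C\,\frac{\ep|x-\xi|+\ep^2}{y}\le C\Big(\frac{\ep}{\sqrt y}\sqrt D+\frac{\ep^2}{y}\Big).
\end{equation}
By \eqref{psi.bound} and the first of these inequalities, $|\psi(\xi,s)|+|\partial_s\psi(\xi,s)|\le C\|\phi\|_*(1+|\xi|+D)^{-m}$ for all $s$ between $D$ and $\widetilde D$. We use the bound on $\partial_s\psi$ when $\ep\le\sqrt y$, and the bound on $\psi$ otherwise. This gives
\[
|\psi(\xi,D)-\psi(\xi,\widetilde D)|\le C\|\phi\|_*\Big(1\wedge\frac\ep{\sqrt y}\Big)(1+|\xi|+D)^{1-m}.
\]
The truncation only matters when $\widetilde D>1/\ep$, so
\[
|\psi(\xi,\widetilde D)-\psi_\ep(\xi,\widetilde D)|\le C\|\phi\|_*\,\ep\,(1+|\xi|+D)^{1-m}.
\]
Since $D\ge y$, we have $\ep\le(1+D)(1\wedge\ep y^{-1/2})$. Recalling that $m-2=3N$, we arrive at
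\begin{equation}\label{psi.diff}
|\psi(\xi,D)-\psi_\ep(\xi,\widetilde D)|\le C\|\phi\|_*\Big(\frac\ep{\sqrt y}\Big)^{\vartheta}(1+|\xi|+D)^{-3N}.
\end{equation}
From $D\ge y$ and $D\ge2|x-\xi|$ we get $1+|\xi|+D\ge\frac12(1+|x|+y)$. Furthermore,
\[
\int_{\RR^{N-1}}(1+D_\xi(z))^{-N}\dd\xi\le\int_{\RR^{N-1}}\Big(1+\frac{|x-\xi|^2}{y}\Big)^{-N}\dd\xi=Cy^\rho .
\]
Integrating \eqref{psi.diff} in $\xi$ and using \eqref{rep}, we obtain \eqref{E.point} with
\[
\mathcal E(z)=C\|\phi\|_*\,\ep^\vartheta\,y^{\rho-\vartheta/2}(1+|x|+y)^{-2N}.
\]
Finally, $\mathrm d\mu=y^{-2\rho-1}\dd x\dd y$. After integration in $x$, the left-hand side of \eqref{E.int} is at most
\[
C\|\phi\|_*\,\ep^\vartheta\int_0^\infty y^{\sigma-\vartheta/2}(1+y)^{-N-1}\,\frac{\mathrm dy}{y},
\]
and the integral converges because $0<\sigma-\vartheta/2<N+1$.\qed

\subsection{Proof of Theorem \ref{thm.means}}
We may assume that the right-hand side of \eqref{means} is finite.

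\step{1}{Estimate of a local average.}
For $\phi\in C_c^\infty(B_1(o))$ let $A_\phi f(g)=\int\phi(z)f(gz)\dd\mu(z)$. We claim that, for $0<\ep\le1$ and $R_\ep=R_0+2\log(1/\ep)$,
\begin{equation}\label{average}
\|A_\phi f\|_q\le C\|\phi\|_*\Big(\ep^\vartheta\|f\|_q+\ep^{-4\rho}\big\|\MM^*_{R_\ep}f\big\|_{\ell^q(P)}\Big).
\end{equation}
Enumerate $P$, and let $\pi(z)$ be the first among the points of $P$ nearest to $z$. The function $G(z)=\MM^*_{R_\ep}f(\pi(z))$ is measurable. Since $d(z,\pi(z))\le R_0$, it satisfies $\|G\|_q\le C\|\MM^*_{R_\ep}f\|_{\ell^q(P)}$.

Given $g\in\HH$, we apply Lemma \ref{lem.error} to
\[
a(\xi)=g^{-1}\pi\big(g\,(\xi,\ep)\big).
\]
This choice is admissible, because left translations are isometries. The function $z\mapsto\psi_\ep(\xi,D_{a(\xi)}(z))$ is radial about $a(\xi)$. By \eqref{def.D} and \eqref{a.close}, it vanishes unless $e^{d(z,a(\xi))}\le e^{R_0}\ep^{-2}$, that is, unless $d(z,a(\xi))\le R_\ep$. The spherical means of $z\mapsto f(gz)$ about $a(\xi)$ are those of $f$ about $g\,a(\xi)\in P$. Hence
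\[
\Big|\int_{\HH}\psi_\ep\big(\xi,D_{a(\xi)}(z)\big)f(gz)\dd\mu(z)\Big|\le C\|\phi\|_*(1+|\xi|)^{-m}\mu(B_{R_\ep})\,G\big(g\,(\xi,\ep)\big).
\]
With absolute values inside, the same integral is at most $C\|\phi\|_*(1+|\xi|)^{-m}\mu(B_{R_\ep})^{1/p}\|f\|_q$. We may therefore integrate in $\xi$ and use Fubini's theorem. Since $\mu(B_{R_\ep})\le C\ep^{-4\rho}$, inequality \eqref{E.point} yields
\[
|A_\phi f(g)|\le\int_{\HH}\mathcal E(z)|f(gz)|\dd\mu(z)+C\|\phi\|_*\,\ep^{-4\rho}\int_{\RR^{N-1}}\frac{G\big(g\,(\xi,\ep)\big)}{(1+|\xi|)^{m}}\dd\xi .
\]
The function $\mathcal E$ does not depend on $g$. We take the $\LL^q$ norm in $g$ and use Minkowski's inequality, \eqref{modular} and \eqref{E.int}. This proves \eqref{average}.

\step{2}{Choice of $\phi$ and $\ep$.}
Let $\delta=e^{-R/2}$. Choose a smooth $\phi\ge0$, radial about $o$ and supported in $B_\delta(o)$, with $\int\phi\dd\mu=1$ and $\|\phi\|_*\le C\delta^{-3N-1}$. Then $A_\phi f$ is an average of the functions $\MM_rf$ with $r\le\delta$. By \eqref{darboux},
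\[
\|f-A_\phi f\|_q\le\tfrac12\,e^{-R}\|\Delta f\|_q .
\]
Take $\ep=e^{-C_0R}$. Since $R\ge1$, we can fix $C_0=C_0(N,q,R_0)$ so large that the coefficient of $\|f\|_q$ in \eqref{average} is at most $1/2$. Absorbing that term, we obtain
\[
\|f\|_q\le e^{-R}\|\Delta f\|_q+e^{CR}\big\|\MM^*_{R_0+2C_0R}f\big\|_{\ell^q(P)},
\]
which implies \eqref{means}.\qed

\section{Part II. Observability and null controllability}
In this Part we prove Theorem \ref{thm.obs} and its consequences. Everything rests on the following interpolation inequality.

\begin{prop}[Observability up to a Small Error]\label{prop.interp}
Let $1\le q<2$ and let $P$ be a net. There exists $\ka_3\ge1$, depending only on $N,q,r_0,R_0$, such that
\begin{equation}\label{interp}
\|u(2\tau)\|_q\le e^{\ka_3\lambda}\int_0^{2\tau}\|u(t)\|_{\ell^q(P)}\dd t+e^{-\lambda}\|u_0\|_q
\end{equation}
for all $u_0\in\LL^q$, $0<\tau\le1$ and $\lambda\ge\omega(\tau)$.
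\end{prop}

\noindent\textbf{Strategy of the proof. }The usual route to such an estimate is a spectral inequality on the observation set. Here we use instead all the time derivatives at the observed points. The information is passed along the chain
\[
u\big|_{(0,2\tau)\times P}
\xrightarrow[\mbox{\footnotesize analyticity}]{}
\big(\Delta^ju(\tau)\big|_P\big)_{j\ge0}
\xrightarrow[\mbox{\footnotesize Pizzetti series}]{}
\MM_ru(\tau)\big|_P
\xrightarrow[\mbox{\footnotesize Theorem \ref{thm.means}}]{}
u(\tau).
\]
Reaching the radius $R$ in the second arrow costs a factor $e^{CR^2/\tau}$. We can afford it because Theorem \ref{thm.means} only asks for $R$ of order $\log(e\lambda/\tau)$. Analyticity enters through an elementary lemma, proved in Appendix A.

\begin{lem}\label{lem.analytic}
Let $F$ be holomorphic in the disc $\{|s|<12\}$, with values in a Banach space, and assume $\|F\|\le A$. For every integer $k\ge1$,
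\begin{align}
\sup_{|s|\le1}\|F(s)\|&\le6^k\int_{-1}^1\|F(s)\|\dd s+2^{-k}A,\label{an1}\\
\|F'(0)\|&\le2k^2\sup_{0\le s\le1}\|F(s)\|+2^{-k}A.\label{an2}
\end{align}
\end{lem}

\subsection{Proof of Proposition \ref{prop.interp}}
Let $I$ be the integral in \eqref{interp}. Put $f=u(\tau)$ and $F(s)=u(\tau+\tau s/24)$, so that \eqref{smoothing} applies to $F(s)$ for $|s|<12$. Fix an integer $k\ge\omega(\tau)$ and set
\[
R=\log\frac{96k^2}{\tau}\ge1 .
\]
Write $l=\log(e/\tau)\ge1$ and $k=\beta l^2/\tau$, with $\beta\ge1$. Then
\[
R=\log96+2\log\beta+4\log l+3\log(1/\tau)\le14\sqrt\beta\,l,
\]
and therefore
\begin{equation}\label{R.k}
R\le\frac{R^2}{\tau}\le196\,k,\qquad\frac1\tau\le k .
\end{equation}

\step{1}{Absorption of the Laplacian.}
We have $F'(0)=\tau\Delta f/24$, and $\|F(s)\|_q\le\|f\|_q$ for $0\le s\le1$. Inequality \eqref{an2} in $\LL^q$ gives
\[
\|\Delta f\|_q\le\frac{24}{\tau}\Big(2k^2\|f\|_q+C2^{-k}\|u_0\|_q\Big).
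\]
By the choice of $R$, this implies $e^{-R}\|\Delta f\|_q\le\frac12\|f\|_q+C2^{-k}\|u_0\|_q$. Theorem \ref{thm.means} now yields
\begin{equation}\label{s1}
\|f\|_q\le2e^{\ka_2R}\big\|\MM^*_{\ka_2R}f\big\|_{\ell^q(P)}+C2^{-k}\|u_0\|_q .
\end{equation}

\step{2}{Spherical means and time derivatives.}
Iterating \eqref{darboux} $n$ times, we obtain a bound of Pizzetti type:
\[
|\MM_rf(a)|\le\sum_{j<n}\frac{r^{2j}}{(2j)!}|\Delta^jf(a)|+\frac{r^{2n}}{(2n)!}\|\Delta^nf\|_\infty .
\]
By \eqref{smoothing} and Cauchy's estimates, $\|\Delta^nf\|_\infty\le C\tau^{-N/2}n!\,(2/\tau)^n\|u_0\|_q$. Hence the last term tends to zero as $n\to\infty$. Let $S=\sup_{|s|\le1}\|F(s)\|_{\ell^q(P)}$. Cauchy's estimates in the unit disc give $\|\Delta^jf\|_{\ell^q(P)}\le j!\,(24/\tau)^jS$. Since $j!/(2j)!\le1/j!$, we conclude that
\[
\big\|\MM^*_{\ka_2R}f\big\|_{\ell^q(P)}\le\exp\big(24\,\ka_2^2R^2/\tau\big)\,S .
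\]
In view of \eqref{R.k}, inequality \eqref{s1} becomes
\begin{equation}\label{s2}
\|f\|_q\le e^{C_1k}S+C2^{-k}\|u_0\|_q .
\end{equation}

\step{3}{Return to real times.}
We apply \eqref{an1} in $\ell^q(P)$, with an integer $n\ge1$ in place of $k$. By \eqref{smoothing} and \eqref{R.k},
\[
S\le24k\,6^{n}I+C\,2^{-n}k^{N/2}\|u_0\|_q .
\]
Take $n=C_2k$, where the integer $C_2$ is so large that $e^{C_1k}k^{N/2}2^{-C_2k}\le2^{-k}$ for all $k\ge1$. Then \eqref{s2} gives
\[
\|u(2\tau)\|_q\le\|f\|_q\le e^{C_3k}I+C_42^{-k}\|u_0\|_q .
\]
Finally, given $\lambda\ge\omega(\tau)\ge1$, choose $k=\lceil C_5\lambda\rceil$, with $C_5\ge1$ so large that $C_42^{-k}\le e^{-\lambda}$. This proves \eqref{interp}.\qed

\subsection{Proof of Theorem \ref{thm.obs} and of Corollary \ref{cor.char}}
\noindent\textbf{Proof of Theorem \ref{thm.obs}. }We remove the error term by the telescoping argument of Miller \cite{Mil}; see also \cite{PW,AEWZ}. By contractivity $\CC_q(P,T)$ is nonincreasing in $T$, so we may assume $T\le1$. Let $\beta=1+1/\ka_3$, and for $j\ge0$ define
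\[
t_j=\beta^{-j/3}T,\qquad\tau_j=\frac{t_j-t_{j+1}}2=\beta^{-j/3}\tau_0,\qquad\lambda_j=\beta^j\omega(\tau_0).
\]
By \eqref{omega}, $\lambda_j\ge\omega(\tau_j)$ and $\lambda_0\le C\omega(T)$. We apply \eqref{interp} with initial datum $u(t_{j+1})$ and multiply by $e^{-\ka_3\lambda_j}$. Since $(\ka_3+1)\lambda_j=\ka_3\lambda_{j+1}$, the result is
\[
e^{-\ka_3\lambda_j}\|u(t_j)\|_q-e^{-\ka_3\lambda_{j+1}}\|u(t_{j+1})\|_q\le\int_{t_{j+1}}^{t_j}\|u(t)\|_{\ell^q(P)}\dd t .
\]
We sum over $j$, using $\|u(t_j)\|_q\le\|u_0\|_q$ and $\lambda_j\to\infty$. We obtain $\CC_q(P,T)\le e^{\ka_3\lambda_0}$, and \eqref{cost.upper} follows.\qed

\noindent\textbf{Proof of Corollary \ref{cor.char}. }If $P\subset E$ is separated, the balls $B_{r_0/2}(a)$, $a\in P$, are disjoint. Hence
\begin{equation}\label{norms}
\|f\|_{\ell^q(P)}\le C\|f\|_{q,E}.
\end{equation}
If $E$ is relatively dense, a maximal subset of $E$ with mutual distances at least $1$ is a net. The desired inequality then follows from Theorem \ref{thm.obs} and \eqref{norms}.

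If $E$ is not relatively dense, pick $z_j$ with $d(z_j,E)\to\infty$, and let $u_j(t,z)=h_{1+t}(d(z,z_j))$. The norm $\|u_j(T)\|_q$ is positive and independent of $j$. On the other hand, $\sup_{E\cap B_1(z)}u_j(t)$ vanishes unless $d(z,z_j)\ge d(z_j,E)-1$. In that case it is at most $C\exp\big(-(d(z,z_j)-1)^2/(8+8T)\big)$ for $t\le T$, by \eqref{gauss}. Thus $\|u_j(t)\|_{q,E}\to0$ uniformly on $(0,T)$, and the inequality fails.\qed

\subsection{Duality. Proof of Theorem \ref{thm.control}}
The next lemma is the classical duality between observation and control \cite{DoRu}. We give the proof, since the spaces need not be reflexive and point evaluation is unbounded.

\begin{lem}\label{lem.dual}
Let $P$ be separated, $T>0$ and $1\le q\le\infty$.
\begin{itemize}[leftmargin=8mm]\itemsep1pt
\item[\rm(i)] Let $q<\infty$ and $K=\CC_q(P,T/2)<\infty$. For each $w_0\in\LL^p$ there is a control, vanishing on $(T/2,T)$, with $w(T)=0$ and $\|c\|_{\infty,p}\le K\|w_0\|_p$.
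\item[\rm(ii)] If \eqref{PCH} is null controllable in $\LL^p$ at time $T$, then $\CC_q(P,2T)<\infty$. If the controls can be chosen with $\|c\|_{\infty,p}\le K\|w_0\|_p$, then $\CC_q(P,2T)\le K$.
\end{itemize}
\end{lem}

\noindent\textbf{Proof. }Suppose that $c$ vanishes on $(T/2,T)$. By \eqref{duhamel} and Fubini's theorem, for all $u_0\in\LL^q$,
\begin{equation}\label{duality}
\int_{\HH}w(T)\,u_0\dd\mu=\int_{\HH}w_0\,u(T)\dd\mu+\int_0^{T/2}\sum_{a\in P}c_a(s)\,u(T-s,a)\dd s .
\end{equation}
The integrals converge absolutely, by \eqref{smoothing} applied to $|u_0|$ and by contractivity.

(i) Let $X=\LL^1(0,T/2;\ell^q(P))$, and let $Ou_0\in X$ be the function $s\mapsto u(T-s)|_P$. Observability for the datum $u(T/2)$ gives $\|u(T)\|_q\le K\|Ou_0\|_X$. Hence $Ou_0\mapsto-\int w_0\,u(T)\dd\mu$ is a well defined linear functional on a subspace of $X$, of norm at most $K\|w_0\|_p$. By the Hahn--Banach theorem it is represented by a family $c$ on $(0,T/2)$ with $\|c\|_{\infty,p}\le K\|w_0\|_p$. For this $c$ the right-hand side of \eqref{duality} vanishes for all $u_0$, so $w(T)=0$.

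(ii) Extend a null control for $w_0$ by zero to $(0,2T)$. By the semigroup property, $w(2T)=0$. Identity \eqref{duality}, with $2T$ in place of $T$, gives
\[
\Big|\int_{\HH}w_0\,u(2T)\dd\mu\Big|\le\|c\|_{\infty,p}\int_0^{2T}\|u(t)\|_{\ell^q(P)}\dd t .
\]
The second assertion follows at once. For the first one, consider the functions $u(2T)$ for which the last integral is at most $1$. As functionals on $\LL^p$ they are pointwise bounded. By the uniform boundedness principle they are bounded in $\LL^q$.\qed

\noindent\textbf{Proof of Theorem \ref{thm.control}. }Assertion (a) follows from Theorem \ref{thm.obs}, Lemma \ref{lem.dual}\,(i) and \eqref{omega}. For (b), by Lemma \ref{lem.dual}\,(ii) it is enough to check that $\CC_q(P,2T)=\infty$. If $p>2$ and $P$ is not relatively dense, this follows from Corollary \ref{cor.char} and \eqref{norms} with $E=P$. If $p<2$, it is Theorem \ref{thm.opt}\,(b), which is proved independently in Part III.\qed

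\section{Part III. Optimality of the cost and of the range of exponents}
This Part contains the proof of Theorem \ref{thm.opt}, with one subsection for each assertion. The set $P$ is only assumed to be separated. We fix a point $z_0$ at distance $r_0/2$ from some point of $P$, so that $d(z_0,P)=r_0/2$.

\subsection{Lower bound for the cost. Proof of Theorem \ref{thm.opt}\,(a)}
We find a datum that is almost invisible from $P$ by counting dimensions. In this subsection the constants depend only on $N$ and $r_0$. Let $r_1=r_0/4$, $B=B_{r_1}(z_0)$, and
\[
R=\frac1{4\rho}\log\frac1T,\qquad\Lambda=\frac{R^2}{T},\qquad k=\frac{\delta R}{T},\qquad T_1=\frac{r_1^2}{\Lambda}.
\]
The constant $\delta\in(0,1)$ is fixed in Step 1. We take $T<1$ so small that $\delta R\ge1$. Then $1/T\le k\le\Lambda$ and $T_1\le T$.

\step{1}{A large space of data.}
For small $T$, the ball $B$ contains at least $k^N/C$ disjoint balls $B_{1/k}(z_i)$. Let $V$ be the span of the functions $(1-k\,d(\cdot,z_i))_+$. Then $\dim V\ge T^{-2}/C$, because $N\ge2$. Every $u_0\in V$ with $\|u_0\|_2=1$ satisfies
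\[
\|\nabla u_0\|_2\le Ck,\qquad\|u_0\|_1\le C,\qquad\|u_0\|_p\le Ck^{N/2}.
\]
The spectral theorem and Jensen's inequality give $\langle e^{T\Delta}u_0,u_0\rangle\ge e^{-T\|\nabla u_0\|_2^2}\ge e^{-C\delta^2\Lambda}$. We fix $\delta$ so that $C\delta^2\le1/32$. By H\"older's inequality,
\begin{equation}\label{low1}
\|u(T)\|_q\ge C^{-1}\Lambda^{-N/2}e^{-\Lambda/32}.
\end{equation}

\step{2}{Distant points and very short times.}
If $r\ge r_1$, $t\le1$ and $r^2/t\ge\Lambda$, then \eqref{gauss} gives
\[
h_t(r)\le Ce^{-\Lambda/16}\,t^{-N/2}e^{-r_1^2/(32t)}\,e^{-r^2/32}\le Ce^{-\Lambda/16}e^{-r^2/32}.
\]
Let $P_R=\{a\in P:d(a,B)<R\}$. For $z\in B$, the bound applies to $r=d(z,a)$ in two cases: when $a\notin P_R$ and $t\le T$, and when $a\in P$ and $t\le T_1$. By \eqref{sum}, these pairs $(t,a)$ contribute at most $Ce^{-\Lambda/16}$ to $\int_0^T\sum_{a}|u(t,a)|\dd t$.

\step{3}{The remaining observations.}
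The set $P_R$ has at most $Ce^{2\rho R}=CT^{-1/2}$ elements. Since $T/T_1=R^2/r_1^2$, we can cover $[T_1,T]$ by at most $CR$ intervals $\{|t-\tau_i|\le\tau_i/6\}$, with $\tau_i\in[T_1,T]$. We impose the linear conditions
\[
\partial_t^ju(\tau_i,a)=0\qquad\mbox{for all $i$, all $a\in P_R$ and all integers $0\le j\le\Lambda$}.
\]
Their number is at most $CR^3T^{-3/2}$, which is less than $\dim V$ for small $T$. Hence they hold for some $u_0\in V$ with $\|u_0\|_2=1$. In the disc $|t-\tau_i|<\tau_i/2$ we have $|u(t,a)|\le CT_1^{-N/2}$, by \eqref{smoothing}. The Schwarz lemma then gives $|u(t,a)|\le C\Lambda^{N/2}3^{-\Lambda}$ for $a\in P_R$ and $t\in[T_1,T]$. Together with Step 2, this shows that
\begin{equation}\label{low2}
\int_0^T\|u(t)\|_{\ell^q(P)}\dd t\le\int_0^T\|u(t)\|_{\ell^1(P)}\dd t\le Ce^{-\Lambda/16}.
\end{equation}
By \eqref{low1} and \eqref{low2}, $\CC_q(P,T)\ge e^{\Lambda/40}$ for small $T$. Since $\Lambda\ge\omega(T)/C$ for such $T$, the proof is complete.\qed

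\subsection{Invisible eigenfunctions. Proof of Theorem \ref{thm.opt}\,(b)}
The eigenfunction we construct is bounded, so it suffices to treat $2<q<\infty$. Put
\[
\ep=\rho\Big(\frac12-\frac1q\Big)\in\Big(0,\frac\rho2\Big),\qquad W(z)=y^{\rho-\ep}(1+|x|+y)^{-2N}.
\]
The building blocks are eigenfunctions that peak at one point. They are constructed in Appendix B.

\begin{lem}\label{lem.peak}
For all large $k$ there is a solution of $-\Delta e_k=(\rho^2+k^2)e_k$ on $\HH$ with $e_k(o)=1$ and $|e_k|\le CW$, where $C$ does not depend on $k$. Moreover $e_k\to0$ locally uniformly in $\HH\setminus\{o\}$ as $k\to\infty$.
\end{lem}

We interpolate on the separated set $P'=P\cup\{z_0\}$ by means of the translates $e_k(b^{-1}\,\cdot)$, $b\in P'$.

\step{1}{Two integrable majorants.}
For $v=(x,y)$ we have $v^{-1}=(-x/y,1/y)$, so
\[
W_1(v):=W(v^{-1})\,y^{2\rho/q}=\frac{y^{2N-\ep}}{(1+|x|+y)^{2N}},\qquad
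W_2(v):=W(v)\,y^{2\rho/p}=\frac{y^{2\rho+\ep}}{(1+|x|+y)^{2N}}.
\]
Both are $\mu$-integrable. Indeed, integration in $x$ leaves multiples of $y^{N-\ep}(1+y)^{-N-1}$ and of $y^{\ep-1}(1+y)^{-N-1}$, respectively. The functions $\log W_i$ are Lipschitz on $\HH$. Hence, for every set $Q$ whose points are at mutual distance at least $r_0/2$,
\begin{equation}\label{tails}
\sum_{v\in Q,\ d(v,o)\ge R}W_i(v)\le C\int_{\{d(\cdot,o)\ge R-1\}}W_i\dd\mu\qquad\mbox{for all }R\ge0,\ i=1,2 .
\end{equation}

\step{2}{Schur's test.}
Let $K(z,b)=|e_k(b^{-1}z)|$ and $H(z)=y^{2\rho/(pq)}$. Substituting $v=z^{-1}b$ and $v=b^{-1}z$, respectively, we find
\begin{align}
\sum_{b\in P'}K(z,b)\frac{H(b)^p}{H(z)^p}&=\sum_{v\in z^{-1}P'}|e_k(v^{-1})|\,y_v^{2\rho/q}\le C\sum_{v\in z^{-1}P'}W_1(v)\le C,\label{schur1}\\
\int_{\HH}K(z,b)\frac{H(z)^q}{H(b)^q}\dd\mu(z)&=\int_{\HH}|e_k(v)|\,y_v^{2\rho/p}\dd\mu(v)\le C\int_{\HH}W_2\dd\mu\le C.\label{schur2}
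\end{align}
By Schur's test, the map $\mathcal S\gamma=\sum_{b\in P'}\gamma_b\,e_k(b^{-1}\,\cdot)$ is bounded from $\ell^q(P')$ to $\LL^q$.

Next consider the matrix $\big(e_k(b^{-1}a)\big)_{a,b\in P'}$, whose diagonal entries equal $1$. The Schur sums of its off-diagonal part, formed as in \eqref{schur1} and \eqref{schur2}, are
\[
\sum_{v\in a^{-1}P'\setminus\{o\}}|e_k(v^{-1})|\,y_v^{2\rho/q}\qquad\mbox{and}\qquad\sum_{v\in b^{-1}P'\setminus\{o\}}|e_k(v)|\,y_v^{2\rho/p}.
\]
By \eqref{tails}, we can fix $R$ so that the terms with $d(v,o)\ge R$ contribute at most $1/4$ to each sum, for all $a$, $b$ and $k$. The number of the other terms is bounded. For them, both $v$ and $v^{-1}$ lie in the compact set $\{r_0/2\le d(\cdot,o)\le R\}$, where $e_k\to0$ uniformly. Thus, for large $k$, both sums are at most $1/2$, and the matrix is invertible on $\ell^q(P')$.

\step{3}{Conclusion.}
Fix such a $k$ and let $\lambda=\rho^2+k^2$. Choose $\gamma\in\ell^q(P')$ such that $\sum_b\gamma_be_k(b^{-1}a)$ equals $1$ at $a=z_0$ and $0$ at all $a\in P$. Set $f=\mathcal S\gamma\in\LL^q$. Every finite partial sum $g$ of this series is a bounded eigenfunction, so $e^{t\Delta}g=e^{-\lambda t}g$. By \eqref{smoothing}, convergence in $\LL^q$ of the partial sums therefore implies uniform convergence. It follows that $f$ is bounded, $e^{t\Delta}f=e^{-\lambda t}f$, $f(z_0)=1$ and $f=0$ on $P$.\qed

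\subsection{The Hilbert case. Proof of Theorem \ref{thm.opt}\,(c)}
Let $\Gamma$ be the group. The set $P$ is the union of a finite number $n_P$ of free orbits. We use three standard properties of the von Neumann dimension $\dim_\Gamma$, see \cite{Ati} and \cite[Chapter 1]{Luck}.
\begin{itemize}[leftmargin=6mm]\itemsep0pt
\item We have $\dim_\Gamma\ell^2(\Gamma)^n=n$.
\item A bounded $\Gamma$-equivariant map between Hilbert $\Gamma$-modules has a nontrivial kernel if the target has strictly smaller dimension than the source.
\item The spectral subspace $E_\Lambda\subset\LL^2$ of $-\Delta$ for the interval $[0,\Lambda]$ has dimension $\mu(\Gamma\backslash\HH)\,\Pi_\Lambda(o,o)$, where $\Pi_\Lambda$ is the kernel of the projection onto $E_\Lambda$.
\end{itemize}
The Laplace--Stieltjes transform of $\Lambda\mapsto\Pi_\Lambda(o,o)$ is $h_t(0)\sim(4\pi t)^{-N/2}$. By Karamata's theorem there is $c_\Gamma>0$ such that $\dim_\Gamma E_\Lambda\ge c_\Gamma\Lambda^{N/2}$ for large $\Lambda$.

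Every $g\in E_\Lambda$, $\Lambda\ge1$, can be written as $e^{\Delta/\Lambda}g'$ with $\|g'\|_2\le e\|g\|_2$. By \eqref{smoothing},
\begin{equation}\label{restr}
\|g\|_{\ell^2(P)}\le C\Lambda^{N/2}\|g\|_2 .
\end{equation}
Let $n=\lceil10T\Lambda\rceil$. By \eqref{restr}, the equivariant map $f\mapsto(\Delta^jf|_P)_{0\le j<n}$ is bounded from $E_\Lambda$ to $\ell^2(P)^n$, a module of dimension $n\,n_P$. Assume that $N\ge3$, or that $N=2$ and $10Tn_P<c_\Gamma$. Then for every large $\Lambda$ the kernel of this map contains some $u_0$ with $\|u_0\|_2=1$.

For $j\ge n$ we have $(T\Lambda)^j/j!\le(e/10)^j\le e^{-j}$. Expanding $e^{t\Delta}u_0$ in powers of $t$ and using \eqref{restr}, we get for $t\le T$
\[
\|u(t)\|_{\ell^2(P)}\le C\Lambda^{N/2}\sum_{j\ge n}\frac{(T\Lambda)^j}{j!}\le C\Lambda^{N/2}e^{-10T\Lambda}.
\]
On the other hand $\|u(T)\|_2\ge e^{-T\Lambda}$. Letting $\Lambda\to\infty$, we obtain $\CC_2(P,T)=\infty$.\qed

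\section{Appendices}
\subsection{Appendix A. Proof of Lemma \ref{lem.analytic}}
Let $Q$ be the Taylor polynomial of $F$ at $0$ of degree $k$. By Cauchy's estimates,
\begin{equation}\label{taylor}
\|F(s)-Q(s)\|\le A\sum_{j>k}12^{-j}=\frac{12^{-k}A}{11}\qquad\mbox{for }|s|\le1 .
\end{equation}
Expand $Q=\sum_{j\le k}q_jL_j$ in Legendre polynomials. Since $|L_j|\le1$ on $[-1,1]$, we have $\|q_j\|\le(j+\frac12)\int_{-1}^1\|Q\|$. Laplace's formula $L_j(s)=\frac1\pi\int_0^\pi(s+\sqrt{s^2-1}\cos\theta)^j\dd\theta$ shows that $|L_j(s)|\le3^j$ for complex $|s|\le1$. By induction, $\sum_{j\le k}(j+\frac12)3^j\le6^k$. Hence
\[
\sup_{|s|\le1}\|Q(s)\|\le6^k\int_{-1}^1\|Q(s)\|\dd s .
\]
Replacing $Q$ by $F$ on both sides costs at most $(2\cdot6^k+1)12^{-k}A/11\le2^{-k}A$, by \eqref{taylor}. This proves \eqref{an1}.

Next we apply Markov's inequality on $[0,1]$ to the real polynomials $\mathrm{Re}\,\varphi(Q)$, where $\varphi$ ranges over the linear functionals of norm one. We obtain
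\[
\|F'(0)\|=\|Q'(0)\|\le2k^2\sup_{0\le s\le1}\|Q(s)\|.
\]
Since $2k^2\,12^{-k}/11\le2^{-k}$, inequality \eqref{an2} follows from \eqref{taylor}.\qed

\subsection{Appendix B. Proof of Lemma \ref{lem.peak}}
The function $1/D_\xi$ is the Poisson kernel, and $-\Delta D_\xi^{-\rho-ik}=(\rho^2+k^2)D_\xi^{-\rho-ik}$. Fix a nonzero $\chi\ge0$ in $C_c^\infty(\{|\xi|<2,\ \xi_1>0\})$. For $k\ge1$ define
\[
\beta_k(\xi)=(ik)^{-2N}\,\partial_{\xi_1}^{2N}\Big[\chi(\xi)(1+|\xi|^2)^{ik}\Big],\qquad
\widetilde e_k(z)=\int_{\RR^{N-1}}\beta_k(\xi)\,D_\xi(z)^{-\rho-ik}\dd\xi .
\]
Then $\widetilde e_k$ solves the eigenvalue equation. By Leibniz's rule, uniformly in $\xi$,
\begin{equation}\label{beta}
\beta_k(\xi)=(1+|\xi|^2)^{ik}\big(\chi_1(\xi)+O(1/k)\big),\qquad\chi_1(\xi)=\chi(\xi)\Big(\frac{2\xi_1}{1+|\xi|^2}\Big)^{2N}.
\end{equation}
Since $D_\xi(o)=1+|\xi|^2$, we have $\widetilde e_k(o)\to\int\chi_1(1+|\xi|^2)^{-\rho}\dd\xi>0$. For large $k$ we set $e_k=\widetilde e_k/\widetilde e_k(o)$. It remains to check two properties of $\widetilde e_k$.

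\step{1}{The uniform bound.}
Here $|z|$ denotes the Euclidean norm of $z=(x,y)$. If $|z|\le4$, we use that $\beta_k$ is bounded and that
\[
D_\xi(z)^{-\rho}=\frac{y^\rho}{(y^2+|x-\xi|^2)^{\rho}}\le y^{\rho-\ep}\,|x-\xi|^{\ep-2\rho}.
\]
The last factor is locally integrable in $\RR^{N-1}$, because $2\rho=N-1$. Hence $|\widetilde e_k(z)|\le Cy^{\rho-\ep}\le CW(z)$. If $|z|\ge4$, we integrate by parts $2N$ times. On the support of $\chi$,
\[
\big|\partial_{\xi_1}^{2N}D_\xi(z)^{-\rho-ik}\big|\le Ck^{2N}y^\rho|z|^{-2\rho-2N},
\]
and again $|\widetilde e_k(z)|\le CW(z)$.

\step{2}{Convergence away from $o$.}
By \eqref{beta}, locally uniformly in $z$,
\[
\widetilde e_k(z)=\int_{\RR^{N-1}}\chi_1(\xi)\,D_\xi(z)^{-\rho}\,e^{ik\Theta_z(\xi)}\dd\xi+O(1/k),\qquad\Theta_z(\xi)=\log\frac{D_\xi(o)}{D_\xi(z)} .
\]
Let $z_1\ne o$. The quadratic polynomials $\xi\mapsto D_\xi(o)$ and $\xi\mapsto D_\xi(z_1)$ are not proportional. So $\Theta_{z_1}$ is real analytic and nonconstant, and its critical points in the support of $\chi$ form a compact null set.

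Given $\eta>0$, we split the integral by a smooth cutoff with values in $[0,1]$, equal to $1$ near this set and with support of measure less than $\eta$. For $z$ close to $z_1$, the part containing the critical set is $O(\eta)$, uniformly in $k$. In the other part $|\nabla\Theta_z|$ is bounded below, so that one integration by parts gives $O(1/k)$, with a constant depending on $\eta$. Since $\eta$ is arbitrary, $\widetilde e_k(z)\to0$ as $k\to\infty$ and $z\to z_1$. This is the asserted locally uniform convergence.\qed

\end{document}
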